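\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\As}{\mathcal{A}}
\newcommand{\Bs}{\mathcal{B}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\PR}{\mathbb{PR}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\RL}{\exists^{+}{\curlywedge}\mathscr{L}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\ent}{\mathsf{in}}
\newcommand{\ext}{\mathsf{out}}
\newcommand{\og}{\mathsf{og}}
\newcommand{\PSPACE}{\mathbf{PSPACE}}
\newcommand{\NSPACE}{\mathbf{NSPACE}}

\begin{document}

\title[An Effective Morphism Power Theorem]{An Effective Morphism Power Theorem for the Pebble-Relation Comonad}
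\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Montacute and Shah proved that a coKleisli morphism $\PR_k\As\to\Bs$ of the pebble-relation comonad exists exactly when every existential positive $k$-variable sentence with restricted conjunction that holds in $\As$ also holds in $\Bs$. They conjectured that this relation is $\PSPACE$-complete for fixed $k$. In this paper we give a sharp finite form of their theorem and prove the conjecture. For every $k\geq2$, sequences of length $2^{\Theta(n^{k-1})}$ are necessary and sufficient on structures with $n$ elements, and the relation has nondeterministic space complexity $\Theta(n^{k-1})$. The lower bounds hold for a fixed digraph $\As$. They hold for undirected graphs precisely when $k\geq4$, and they persist if Spoiler receives any constant number of additional pebbles. Finally, we show that additional pebbles begin to help at logarithmically many: the length remains exponential with $\frac18\log n$ pebbles, is subexponential with $\omega(\log n)$ pebbles and is quasi-polynomial with $O(\log^2n)$ pebbles.
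\end{abstract}

\maketitle

\section{Introduction}
A logic $\mathscr{J}$ compares structures through the sentences that tell them apart. In the absence of negation, the comparison is the preorder
\[\As\Rrightarrow^{\mathscr{J}}\Bs\quad\Leftrightarrow\quad\text{every sentence of $\mathscr{J}$ that holds in $\As$ holds in $\Bs$.}\]
On finite structures, any characterisation of this preorder leaves two questions. How deep must a separating sentence be, and how hard is it to decide whether there is one?

Both are well understood for existential positive $k$-variable logic. Its preorder is captured by the one-sided pebble game of Kolaitis and Vardi \cite{KV90} and by the pebbling comonad of Abramsky, Dawar and Wang \cite{ADW17}. Kolaitis and Panttaja \cite{KP03} showed that it is $\mathbf{P}$-complete for each $k\geq2$. Berkholz \cite{Ber14} showed that the worst-case number of rounds on $n$-element structures is $\Theta(n^{2k-2})$. Vinall-Smeeth \cite{Vin24} lifted this to an exponential bound on the number of quantifiers by forcing conjunctions to branch.

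The restricted conjunction fragment $\RL^k$ forbids such branching. Dalmau \cite{Dal05} related it to linear \textsf{Datalog} and to pathwidth. Montacute and Shah \cite{MS24} introduced the pebble-relation comonad $\PR_k$ and proved the \emph{morphism power theorem}
\[\As\Rrightarrow^{\RL^k}\Bs\quad\Leftrightarrow\quad\PR_k\As\to\Bs.\]
The structure $\PR_k\As$ is infinite, as it contains pebble sequences of every length. By analogy with trace inclusion, Montacute and Shah conjectured that deciding $\PR_k\As\to\Bs$ is $\PSPACE$-complete for fixed $k$ \cite[Section 6]{MS24}. Later quantitative work has concerned the counting side of their paper. Homomorphism counts from structures of bounded pathwidth have distinguishing witnesses of polynomial size \cite{Sep24} and can be compared in $\mathbf{C}_{=}\mathbf{L}$ \cite{CS26}, whereas for bounded treewidth the witnesses can be exponential \cite{LV26}. To our knowledge, the conjecture has remained open.

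In this paper we answer both questions for $\RL^k$. Let $\ell_k(\As,\Bs)$ be the least $\ell$ such that the part of $\PR_k\As$ formed by sequences of length $\leq\ell$ has no morphism to $\Bs$. This is also the least quantifier rank of a separating sentence of $\RL^k$. For $K\geq k$, let $L_{k,K}(n)$ be the largest value of $\ell_K(\As,\Bs)$ over structures with at most $n$ elements such that $\PR_k\As\not\to\Bs$. We prove that for all fixed $K\geq k\geq2$,
\[L_{k,K}(n)=2^{\Theta(n^{k-1})}\]
over every signature with a non-unary symbol (Theorem \ref{thm:length}). The case $K=k$ says how much of the comonad the morphism power theorem needs. The case $K>k$ says that additional pebbles do not shorten the worst case, in the spirit of the trade-offs of Razborov \cite{Raz16} and of Berkholz and Nordstr\"om \cite{BN23}.

The same construction proves the conjecture in a stronger form. For a fixed digraph $\As$, it is $\PSPACE$-hard even to distinguish $\PR_k\As\not\to\Bs$ from $\PR_K\As\to\Bs$, and nondeterministic space $\Theta(n^{k-1})$ is necessary and sufficient (Theorem \ref{thm:complexity}). On undirected graphs these results hold for $k\geq4$ and the lower bounds fail for $k\leq3$. One might hope to let $K$ grow polynomially with $n$. We show that this is impossible, and that the threshold for exponential length has order $\log n$ (Corollary \ref{cor:threshold}).

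Our starting point is the error-guessing automaton of Meyer and Stockmeyer \cite{MS72}; automata also underlie the caterpillar dualities of Erd\H{o}s, Tardif and Tardos \cite{ETT13}. The obstacle is that Spoiler need not play a word. With three pebbles he can already present several words in parallel and demand one run that serves them all. We overcome this by substituting the automaton's input graph into itself $K$ times. Spoiler then needs one pebble for each level at which he deviates from a path.

\smallskip
\noindent\textbf{Outline.} Section \ref{sec:prelim} fixes notation. Section \ref{sec:plays} characterises $\ell_k$ and proves the upper bounds. Section \ref{sec:systems} introduces constraint systems and the substitution just described. Section \ref{sec:modules} turns constraint systems into digraphs and graphs. Section \ref{sec:main} deduces the theorems on length and complexity. Section \ref{sec:tradeoff} shows how many pebbles Spoiler needs in order to win quickly, and Section \ref{sec:conclusion} lists what remains open.

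\section{Preliminaries}\label{sec:prelim}
This section recalls the notions from \cite{MS24} that we use.

\subsection{Structures}
We write $[n]=\{1,\dots,n\}$, and $\log$ has base $2$. The signature $\sigma$ is fixed, finite and relational. The structures $\As,\Bs,\Cs$ have finite non-empty universes $A,B,C$. We write $\As\to\Bs$ if there is a homomorphism. A \emph{partial homomorphism} with domain $U\subseteq A$ is a homomorphism from the induced substructure $\As|_U$ to $\Bs$.

A \emph{digraph} has a single binary relation. It is a \emph{graph} if the relation is symmetric and irreflexive, and it is \emph{oriented} if it has no loops and no pair of opposite arcs. Connectivity ignores the directions of arcs.

A \emph{path decomposition} of $\Cs$ is a sequence of subsets of $C$, called bags, such that every related tuple lies in a bag and the bags containing any given element form a non-empty interval. The structure has \emph{pathwidth $<k$} if the bags can be chosen of size $\leq k$. The bags meeting a connected set form an interval. Hence contracting connected sets does not increase pathwidth.

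\subsection{Logical fragments}
The formulas of $\RL^k$ use the variables $x_1,\dots,x_k$. They are built from atomic formulas by existential quantifiers, arbitrary disjunctions and \emph{restricted} conjunctions. A conjunction is restricted if at most one conjunct has both a quantifier and a free variable.

\subsection{The pebble-relation comonad}
The elements of $\PR_k\As$ are the pairs $(s,i)$, where $s=[(p_1,a_1),\dots,(p_m,a_m)]$ is a sequence over $[k]\times A$ and $i\in[m]$. The placement $i$ is \emph{active at} $j\geq i$ if $p_i\notin\{p_{i+1},\dots,p_j\}$. A relation $R$ holds of $(s,i_1),\dots,(s,i_r)$ if $R^{\As}(a_{i_1},\dots,a_{i_r})$ and all of $i_1,\dots,i_r$ are active at their maximum. Elements with different sequences are never related. The substructure given by the sequences of length $\leq\ell$ is denoted by $\PR_{k,\ell}\As$. Thus $\PR_k\As\to\Bs$ iff $\PR_{k,\ell}\As\to\Bs$ for all $\ell$.

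\section{Plays and Separation Length}\label{sec:plays}
It is convenient to forget the names of the pebbles in the all-in-one game of \cite{MS24}.

\begin{defi}[play]
A \emph{$k$-play} on $\As$ is a sequence $(U_1,\dots,U_m)$ of subsets of $A$ of size $\leq k$. Its \emph{length} is $m$ and its \emph{cost} is $|U_1|+\sum_{i>1}|U_i\setminus U_{i-1}|$. An \emph{answer} in $\Bs$ is a sequence of partial homomorphisms $h_i$ with domains $U_i$ such that $h_i$ and $h_{i+1}$ agree on $U_i\cap U_{i+1}$. A play without an answer is \emph{winning}.
\end{defi}

The next proposition restates the characterisations in \cite{Dal05,MS24} while keeping track of length.

\begin{prop}\label{prop:graded}
The following are equivalent for all $k,\ell\geq1$:
\begin{enumerate}
\item $\PR_{k,\ell}\As\to\Bs$.
\item Every $k$-play on $\As$ of cost $\leq\ell$ has an answer in $\Bs$.
\item Every sentence of $\RL^k$ of quantifier rank $\leq\ell$ that holds in $\As$ holds in $\Bs$.
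\item If $\Cs$ has pathwidth $<k$, $|C|\leq\ell$ and $\Cs\to\As$, then $\Cs\to\Bs$.
\end{enumerate}
\end{prop}
\begin{proof}
$(1)\Rightarrow(2)$ Let $f$ be the morphism. Go through the play, giving each element that enters $U_i$ a pebble not held by another element of $U_i$. This produces a sequence $s$ of length $\leq\ell$. For $a\in U_i$, put $h_i(a)=f(s,j)$, where $j$ is the placement by which $a$ received its current pebble. These placements are simultaneously active, so $(h_i)$ is an answer.

$(2)\Rightarrow(3)$ Let $\As\models\phi$. By induction, the proper subsentences of $\phi$ are preserved. Descend through $\phi$ while keeping an assignment that satisfies the current subformula. At a disjunction choose a true disjunct, at a quantifier choose a witness, and at a conjunction move to the conjunct having a quantifier and a free variable. Stop at an atom or when there is no such conjunct. Let $\alpha_i$ be the assignment after $i$ witnesses. The ranges of the $\alpha_i$ form a $k$-play of cost $\leq\ell$, with an answer $(h_i)$. The assignments $h_{i-1}\alpha_{i-1}$ and $h_i\alpha_i$ differ at most in the variable just quantified. Every conjunct left aside is quantifier-free or a proper subsentence, and so is preserved. Ascending again, we obtain $\Bs\models\phi$.

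$(3)\Rightarrow(1)$ It suffices to treat each sequence $s$ separately. Let $\delta_i$ be the conjunction of the atoms that hold in $\As$ after the first $i$ placements of $s$, where $x_p$ denotes the element under pebble $p$. The sentence $\exists x_{p_1}(\delta_1\wedge\exists x_{p_2}(\delta_2\wedge\cdots))$ holds in $\As$, hence in $\Bs$. Send $(s,i)$ to the $i$-th witness.

$(2)\Rightarrow(4)$ Let $f:\Cs\to\As$ and let $(X_i)$ be a path decomposition. The play $(f(X_i))$ has cost $\leq|C|$. Given an answer, $c\mapsto h_i(f(c))$ for $c\in X_i$ is a well-defined homomorphism.

$(4)\Rightarrow(2)$ Take disjoint copies of the $\As|_{U_i}$ and identify consecutive copies along $U_i\cap U_{i+1}$. The result has pathwidth $<k$ and maps to $\As$. Its size is the cost of the play, and its homomorphisms to $\Bs$ are the answers.
\end{proof}

\begin{defi}[separation length]
The \emph{separation length} $\ell_k(\As,\Bs)$ is the least $\ell$ for which these conditions fail, or $\infty$ if $\PR_k\As\to\Bs$. For $K\geq k$,
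\[L_{k,K}(n)=\max\{\ell_K(\As,\Bs)\mid |A|,|B|\leq n\text{ and }\PR_k\As\not\to\Bs\}.\]
\end{defi}

Clearly $\ell_K\leq\ell_k$. The upper bounds follow from the subset construction that underlies Dalmau's pebble-relation game.

\begin{prop}\label{prop:upper}
If $\PR_k\As\not\to\Bs$, then $\ell_k(\As,\Bs)\leq k\bigl(1+(|A|+1)^{k-1}2^{|B|^{k-1}}\bigr)$. For fixed $k\geq2$, the relation $\PR_k\As\to\Bs$ is decidable in nondeterministic space $O(|B|^{k-1}+\log|A|)$.
\end{prop}
\begin{proof}
Let $(U_1,\dots,U_m)$ be a winning play of least length. Consecutive sets differ, so $I_i=U_i\cap U_{i+1}$ has size $\leq k-1$. Let $T_i\subseteq B^{I_i}$ consist of the maps $h_i|_{I_i}$ over all answers to $(U_1,\dots,U_i)$. If $(I_i,T_i)=(I_j,T_j)$ with $i<j<m$, then deleting $U_{i+1},\dots,U_j$ leaves a winning play. Hence these $m-1$ pairs are distinct, which gives the bound.

A machine can guess a winning play set by set, storing only the current sets and $T_i$. Nondeterministic space is closed under complement \cite{Imm88,Sze88}.
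\end{proof}

\section{Constraint Systems and Their Powers}\label{sec:systems}
We first work in a setting where every arc carries its own constraint. Duplicator starts with a value $\bot$, to which she may always return, and must arrive at a value $\top$, from which she may go anywhere.

\begin{defi}[constraint system]
Let $D$ be an oriented graph with a \emph{source} $s$ that has no incoming arcs and a \emph{sink} $t\neq s$ that has no outgoing arcs. A \emph{system} $\Sy$ over $D$ consists of a finite set $V$ of values, two distinct values $\bot,\top$, and for every arc $e$ a relation $R_e\subseteq V^2$ containing $\{\top\}\times V$ and $V\times\{\bot\}$.

A \emph{pattern} is a finite digraph $C$ with a homomorphism $f:C\to D$. A \emph{solution} is a map $\val:C\to V$ that is $\bot$ on $f^{-1}(s)$, is $\top$ on $f^{-1}(t)$, and satisfies $(\val(c),\val(c'))\in R_{(f(c),f(c'))}$ for every arc $(c,c')$.
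\end{defi}

A directed walk from $s$ to $t$ is a pattern whose digraph is a directed path. Let $w(\Sy)$ be the least number of vertices of such a walk without a solution, or $\infty$ if all have solutions. The next notion will allow $d$ pebbles to carry one of $n^d$ values.

\begin{defi}[rectangular system]
A relation between products $P_1\times\dots\times P_d$ and $P'_1\times\dots\times P'_d$ is a \emph{box} if it has the form $\{(v,v')\mid\forall i\,(v_i,v'_i)\in S_i\}$ for some \emph{factors} $S_i\subseteq P_i\times P'_i$. A system is \emph{$(d,c,n)$-rectangular} if $V$ is partitioned into at most $c$ \emph{blocks} such that:
\begin{enumerate}
\item every block is identified with a product of $d$ sets of size $\leq n$;
\item $\{\bot\}$ and $\{\top\}$ are blocks;
\item $R_e\cap(P\times P')$ is a box for every arc $e$ and all blocks $P,P'$.
\end{enumerate}
\end{defi}

\subsection{Systems from machines}
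Let $D_*$ have the eight vertices $s$, $t$ and $(b,i)\in\{0,1\}\times\mathbb{Z}_3$. Its arcs are all those of the forms $s\to(b,i)$, $(b,i)\to(b',i+1)$ and $(b,i)\to t$. This digraph is oriented. A \emph{machine} is a nondeterministic one-tape Turing machine that can sense the two ends of its tape.

\begin{lem}\label{lem:machine}
Fix $d\geq1$ and a machine $M$. There is a constant $c$ such that, from an input $x$ and a unary number $n\geq|x|+2$, one can compute in logarithmic space a $(d,c,n)$-rectangular system $\Sy$ over $D_*$ with the following property. We have $w(\Sy)<\infty$ iff $M$ accepts $x$ on a tape of $n^d-1$ cells, and then $w(\Sy)$ is at least the number of steps of a shortest accepting run.
\end{lem}
\begin{proof}
We follow \cite{MS72}. Put $N=n^d$. Write configurations as words of length $N-1$, attaching the state to the scanned symbol, and let $c_0$ be the initial configuration. Call a word a \emph{protocol} if
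\begin{enumerate}
\item it begins with $\#c_0\#$;
\item any two factors of length three that start $N$ positions apart form a legal window of $M$, in the sense of the Cook--Levin tableau with row separator $\#$;
\item it contains an accepting state and ends with $\#$.
\end{enumerate}
A protocol exists iff $M$ accepts, and every protocol lists an accepting run. Code the symbols by binary words of a fixed length.

A nondeterministic automaton accepts the binary words that are not codes of protocols, by guessing a violation and verifying it. It needs a control of constant size and one counter in $\{0,\dots,N-1\}$. The counter is kept, reset, incremented, compared with $N-1$, or used to look up a symbol of $\#c_0$.

Write the counter with $d$ digits in base $n$. Each of these operations, and each outcome of a test, is then a union of at most $d$ boxes. For increment and comparison, split according to the lowest digit different from $n-1$. A look-up depends only on the lowest digit if all other digits vanish, and gives a blank otherwise. Boxes are closed under composition. Hence the transitions on a letter between two control states form a union of boundedly many boxes. Let the control also record the box used by the last transition. Each control state now gives a block, and the transition relations $\Delta_0,\Delta_1$ are boxes between any two blocks. By resetting the counter at the first step, we may take the sets $I$ and $F$ of initial and final states to be unions of blocks.

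Let $V$ consist of $\bot$, $\top$ and the states of the automaton. Apart from the compulsory pairs, $R_e$ consists of $\{\bot\}\times I$ if $e$ leaves $s$, of $F\times\{\top\}$ if $e$ enters $t$, and of $\Delta_b$ if $e$ is any other arc leaving $(b,i)$. This system is rectangular. The walk $s,(b_1,i_1),\dots,(b_m,i_m),t$ has a solution iff the automaton accepts $b_1\dots b_{m-1}$.
\end{proof}

\subsection{Powers of a system}
So far only directed walks are under control. Changes of direction along a path are harmless.

\begin{lem}\label{lem:zigzag}
A pattern that is an orientation of a path with fewer than $w(\Sy)$ vertices has a solution.
\end{lem}
\begin{proof}
Assign $\bot$ over $s$ and $\top$ over $t$. Among the other vertices, assign $\top$ to those without incoming arcs, and then $\bot$ to the remaining ones without outgoing arcs. Only the interiors of the maximal directed subpaths are left. If such a subpath starts with $\top$, fill it with $\top$. Otherwise, if it ends with $\bot$, fill it with $\bot$. In the remaining case it is a walk from $s$ to $t$, which has a solution.
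\end{proof}

For arbitrary patterns we substitute $D$ into itself, in the manner of the Sierpi\'nski graphs of \cite{KM97}.

\begin{defi}[power]
Let $D^0$ be a single vertex, regarded as both source and sink. The digraph $D^j$ consists of an \emph{$a$-copy} of $D^{j-1}$ for every vertex $a$ of $D$. In addition, for every arc $e=(a,b)$ of $D$, it has an arc of \emph{level} $j$ and \emph{type} $e$ from the sink of the $a$-copy to the source of the $b$-copy. Its source is that of the $s$-copy and its sink is that of the $t$-copy.

For $K\geq1$, the system $\Sy^K$ over $D^K$ has the values $\bot$, $\top$ and $(j,v)$, where $j\in[K]$ and $v\in V\setminus\{\bot,\top\}$. The value $(j,v)$ has \emph{level} $j$. Let $\iota_j$ fix $\bot,\top$ and send every other $v\in V$ to $(j,v)$. An arc of level $j$ and type $e$ allows a pair $(v,v')$ iff
\[v=\top,\quad\text{or}\quad v'=\bot,\quad\text{or}\quad v=v'\text{ has level}>j,\quad\text{or}\quad(v,v')\in\iota_j(R_e).\]
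\end{defi}

The digraph $D^K$ is oriented and has $|D|^K$ vertices. If $\Sy$ is $(d,c,n)$-rectangular, then $\Sy^K$ is $(d,cK,n)$-rectangular. Indeed, between two blocks each new relation is full, empty, an identity or a copy of a box of $\Sy$.

\begin{thm}\label{thm:power}
For every system $\Sy$ and every $K\geq1$:
\begin{enumerate}
\item If $w(\Sy)<\infty$, then $w(\Sy^K)<\infty$.
\item Every pattern over $D^K$ with pathwidth $<K$ and fewer than $w(\Sy)$ vertices has a solution in $\Sy^K$.
\end{enumerate}
\end{thm}
\begin{proof}
Throughout, $D^j$ for $j\leq K$ carries the values and constraints of $\Sy^K$.

(1) Let $a_1,\dots,a_m$ be a walk from $s$ to $t$ without a solution. Put $X_1=\{\bot\}$ and let $X_{i+1}$ be the image of $X_i$ under $R_{(a_i,a_{i+1})}$. Every $X_i$ contains $\bot$ and none contains $\top$. Let $W^0$ be the one-vertex walk, and let $W^j$ traverse $W^{j-1}$ in the $a_1$-copy, then in the $a_2$-copy, and so on.

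\emph{Claim:} Suppose that values along $W^j$ satisfy all arcs, and that the first value $v$ is $\bot$ or has level $>j$. Then the last value is $v$, is $\bot$, or has level $\leq j$.

This is trivial for $j=0$. For $j>0$, we show by induction on $i$ that the $i$-th copy of $W^{j-1}$ starts with a value in $\iota_j(X_i)\cup\{v\}$. This holds for $i=1$. If it holds for $i$, the claim for $j-1$ shows that the copy ends with a value in the same set or of level $<j$. The next arc has level $j$, and it leads from such a value into $\iota_j(X_{i+1})\cup\{v\}$. Applying the claim for $j-1$ to the last copy completes the step.

For $j=K$ and $v=\bot$, the last value is not $\top$. Hence $W^K$ has no solution.

(2) We prove by induction on $j$ that a pattern $C$ over $D^j$ has a solution whenever $|C|<w(\Sy)$ and $C$ has a path decomposition with bags of size $\leq j$.

\emph{Base Case:} For $j=0$ the pattern is empty.

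\emph{Inductive Step:} We may assume that $C$ is connected and that all bags are non-empty. Delete the arcs lying over arcs of level $j$, and call the resulting components \emph{cells}. Each cell lies over a single $a$-copy. Contracting the cells in $C$ therefore gives a connected pattern $H$ over $D$, which is oriented because $D$ is.

Ignoring directions, choose a shortest path $\Pi$ in $H$ from a cell meeting the first bag to a cell meeting the last bag. The union of the cells on $\Pi$ is connected, so it meets every bag. Hence each cell outside $\Pi$ has at most $j-1$ vertices in any bag. Solve these cells by the induction hypothesis, as patterns over $D^{j-1}$.

Since $\Pi$ is a shortest path, it induces an orientation of a path in $H$. By Lemma \ref{lem:zigzag} it has a solution $\val$ in $\Sy$. Give all vertices of a cell $Z$ on $\Pi$ the value $\iota_j(\val(Z))$. The arcs inside $Z$ have level $<j$, so they are satisfied.

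It remains to verify the arcs of level $j$. Such an arc starts over the sink of a copy and ends over the source of a copy. If its tail is in a cell outside $\Pi$, the tail has value $\top$. If its head is in a cell outside $\Pi$, the head has value $\bot$. Otherwise it corresponds to an arc of $\Pi$, and is satisfied by the choice of $\val$. Finally, a vertex over the source of $D^j$ receives $\bot$ whether or not its cell is on $\Pi$, and likewise a vertex over the sink receives $\top$.
\end{proof}

\section{Rigid Modules}\label{sec:modules}
We now replace a rectangular system by two unlabelled structures. Every vertex of $D$ becomes a gadget that Spoiler can cross with $d+1$ pebbles while carrying $d$ coordinates.

\begin{defi}[module]
A \emph{$d$-module} is a connected digraph with $d$ vertex-disjoint paths, called \emph{tracks}, whose arcs may have either direction. The $i$-th track leads from a vertex $\ent_i$ to a vertex $\ext_i$. We require a path decomposition with bags of size $\leq d+1$ whose first bag contains all $\ent_i$ and whose last bag contains all $\ext_i$.

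Let $G=(G_a)_{a\in D}$ be a family of $d$-modules. The digraph $D[G]$ is their disjoint union together with a \emph{link} from $\ext_i$ of $G_a$ to $\ent_i$ of $G_b$, for every arc $(a,b)$ of $D$ and every $i\in[d]$. If the modules are graphs, the links are undirected edges. The family is \emph{rigid} if, for every $a$, the inclusion is the only homomorphism $G_a\to D[G]$.
\end{defi}

Oriented paths and chains of triangles are the classical sources of rigidity; see \cite{HN04}. We need versions that respect the exact bound $d+1$.

\begin{lem}\label{lem:digraphs}
For every oriented graph $D$ and $d\geq1$ there is a rigid family of $d$-modules with $|D[G]|=O(d^2|D|^2)$.
\end{lem}
\begin{proof}
Put $m=2d|D|+3$. For $2\leq j\leq m-2$, the \emph{leg} $Z_j$ is the oriented path that leads from its \emph{foot} to its \emph{head} by $j$ forward arcs, one backward arc and $m-j$ forward arcs. A track consists of two legs with a common head and one more vertex. The foot of the first leg is $\ent_i$. The extra vertex is $\ext_i$, and it has an arc to the foot of the second leg. A module consists of $d$ tracks and a \emph{hub}, which receives an arc from each head. We use a different $j$ for each of the $2d|D|$ legs.

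For the path decomposition, advance along one track at a time to its head, add and remove the hub, and advance to the vertices $\ext_i$.

To verify rigidity, give height $0$ to the vertices $\ext_i$, height $1$ to feet, height $m$ to heads and height $m+1$ to hubs. This extends to $D[G]$ so that every arc raises the height by one. The interiors of the legs are exactly the components induced by the heights $2,\dots,m-1$. A homomorphism $G_a\to D[G]$ shifts heights by a constant, which is $0$ because $G_a$ attains both $0$ and $m+1$. It therefore maps each leg into a leg, foot to foot and head to head. All legs have the same length, so this map is an isomorphism of oriented paths, and hence the identity. The hub is the only out-neighbour of a head, and $\ext_i$ is the only in-neighbour of the second foot, so these are fixed too.
\end{proof}

\begin{lem}\label{lem:graphs}
If $d\geq3$, the modules in Lemma \ref{lem:digraphs} can be chosen to be graphs.
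\end{lem}
\begin{proof}
Put $m=2d|D|$ and $r=2m+3$. For $1\leq j<m/2$ consider the word
\[c_1\dots c_r=0\,(12)^j\,0\,(12)^{m-j}\,0.\]
Start with a triangle $T_0$ coloured $0,1,2$. For $i\in[r]$, add a vertex of colour $c_i$ adjacent to the two vertices of $T_{i-1}$ with the other colours, and call the new triangle $T_i$. The triangles of the resulting \emph{strip} are $T_0,\dots,T_r$. Two of them share an edge iff they are consecutive, since consecutive letters differ. Moreover $T_0\cap T_r=\varnothing$. Let $u\in T_0$ and $v\in T_r$ be the vertices of colour $0$; each lies in just one triangle. The \emph{marker} $H_j$ is the strip together with the edge $uv$. This is the only edge that lies in no triangle. The strip has a unique $3$-colouring up to permutation, so $H_j$ is not $3$-colourable.

Call the vertices of $T_0$ \emph{entries} and those of $T_r$ \emph{exits}. Passing from the edge $T_{i-1}\cap T_i$ to the edge $T_i\cap T_{i+1}$ replaces one vertex by a new adjacent one. This yields two disjoint paths from $T_0\setminus\{u\}$ to $T_r\setminus\{v\}$, and $uv$ is a third path. The bags $T_i\cup\{u\}$ have size $\leq4$ and lead from the entries to the exits.

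A module consists of $d-2$ markers, numbered $3,\dots,d$, and all markers in $D[G]$ have different parameters $j$. For $i\geq3$, track $i$ is the edge $uv$ of marker $i$. Tracks $1$ and $2$ follow the other two paths through all markers in order, with an edge from each exit to the corresponding next entry. While one marker is crossed, $d-3$ vertices wait on the other tracks. Hence bags of size $d+1$ suffice.

Every edge of $D[G]$ outside the markers joins an exit of one marker to an entry of another with the same track number. These edges form a bipartite graph, and no vertex has two of them into the same marker. Hence every triangle lies within a marker, and markers are induced subgraphs.

To verify rigidity, let $\varphi:H_j\to D[G]$. Consecutive triangles are mapped to equal or consecutive triangles, so the image lies in one marker $H_{j'}$, whose parts we write with primes. As $H_j$ is not $3$-colourable, some edge is mapped to $u'v'$, and this can only be $uv$. Thus $T_0$ and $T_r$ are mapped to $T'_0$ and $T'_r$ in some order. This forces $\varphi(T_i)=T'_i$ for all $i$, or $\varphi(T_i)=T'_{r-i}$ for all $i$. By uniqueness of the colouring, $\varphi$ permutes the colours, and it fixes $0$. The permutation carries the word of $H_j$ to the word of $H_{j'}$ or to its reverse. The position of the middle $0$ gives $j=j'$ or $j=m-j'$ respectively, and the latter is excluded. So the permutation is trivial and $\varphi$ is the inclusion. Every vertex of a module lies in a marker, which proves rigidity.
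\end{proof}

\begin{thm}\label{thm:realise}
Let $\Sy$ be a $(d,c,n)$-rectangular system over $D$, let $G$ be a rigid family of $d$-modules and let $\As=D[G]$. There is a digraph $\Bs\to\As$ with $|B|\leq cn|A|$, which is a graph if $\As$ is, such that:
\begin{enumerate}
\item If $w(\Sy)<\infty$, then $\PR_{d+1}\As\not\to\Bs$.
\item If all patterns with pathwidth $<K$ and at most $\ell$ vertices have solutions, then $\PR_{K,\ell}\As\to\Bs$.
\end{enumerate}
\end{thm}
\begin{proof}
The vertices of $\Bs$ are the triples $(g,P,z)$, where $g\in A$ and $P$ is a block. Here $z\in P_i$ if $g$ lies on track $i$, and $z=*$ if $g$ lies on no track. We require $P=\{\bot\}$ for $g\in G_s$ and $P=\{\top\}$ for $g\in G_t$. There is an arc from $(g,P,z)$ to $(g',P',z')$ in two cases:
\begin{itemize}
\item $(g,g')$ is an arc of a module, $P=P'$, and $z=z'$ if $g,g'$ lie on the same track;
\item $(g,g')$ is the $i$-th link for an arc $e$ of $D$, and $(z,z')$ is in the $i$-th factor of $R_e\cap(P\times P')$.
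\end{itemize}
For graphs we take the symmetric closure. The first projection is a homomorphism $\Bs\to\As$.

(1) Let $a_1,\dots,a_m$ be a walk from $s$ to $t$ without a solution. Form $\Cs$ from disjoint copies of $G_{a_1},\dots,G_{a_m}$ by linking consecutive copies. Then $\Cs\to\As$. Concatenating the decompositions, and crossing the links one at a time, shows that $\Cs$ has pathwidth $<d+1$.

Suppose $\Cs\to\Bs$. By rigidity, the composite with the projection is the inclusion on each copy. As modules are connected, the $j$-th copy uses a single block. The third coordinate is constant along each track, so the copy determines a value $v_j$ in that block. The links show that $(v_j,v_{j+1})\in R_{(a_j,a_{j+1})}$. Moreover $v_1=\bot$ and $v_m=\top$. This is a solution, a contradiction. Now apply Proposition \ref{prop:graded}.

(2) Let $f:\Cs\to\As$, where $\Cs$ has pathwidth $<K$ and $|C|\leq\ell$. Consider the components of $\Cs$ after the arcs over links are deleted. Each is mapped into one module. Contracting them in $\Cs$, and directing the arcs over links as in $D$, gives a pattern with pathwidth $<K$ and at most $\ell$ vertices. Take a solution. If the component of a vertex $y$ has the value $v$ in the block $P$, send $y$ to $(f(y),P,v_i)$ when $f(y)$ lies on track $i$, and to $(f(y),P,*)$ otherwise. This is a homomorphism $\Cs\to\Bs$.
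\end{proof}

\section{Effective Morphism Power Theorem}\label{sec:main}
In this section and the next, $\sigma$ contains a symbol of arity $\geq2$. We first combine the constructions above.

\begin{prop}\label{prop:reduction}
Fix $k\geq2$. For every $K\geq k$ there is a $\sigma$-structure $\As_{k,K}$ with $O(64^K)$ elements that has the following property. For a fixed machine $M$, an input $x$ and $n\geq|x|+2$, there is a $\sigma$-structure $\Bs\to\As_{k,K}$ with $O(K64^Kn)$ elements such that:
\begin{enumerate}
\item If $M$ does not accept $x$ on $n^{k-1}-1$ cells, then $\PR_K\As_{k,K}\to\Bs$.
\item Otherwise $\PR_k\As_{k,K}\not\to\Bs$, and $\ell_K(\As_{k,K},\Bs)$ is at least the number of steps of a shortest accepting run.
\end{enumerate}
For fixed $K$, the structure $\Bs$ is computable in logarithmic space. If $k\geq4$, the same holds with graphs in place of $\sigma$-structures.
\end{prop}
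\begin{proof}
Put $d=k-1$ and $\As_{k,K}=D_*^K[G]$, with $G$ from Lemma \ref{lem:digraphs} or \ref{lem:graphs}. Take $\Sy$ from Lemma \ref{lem:machine} and apply Theorem \ref{thm:realise} to $\Sy^K$. By Theorem \ref{thm:power}, $\ell_K(\As_{k,K},\Bs)\geq w(\Sy)$, and $w(\Sy)<\infty$ implies $\PR_k\As_{k,K}\not\to\Bs$. Each arc of $\Bs$ is read off from one factor of one box, which takes logarithmic space.

To pass from digraphs to $\sigma$, interpret a non-unary symbol by the tuples $(a,b,\dots,b)$ with $(a,b)$ an arc, and leave the other symbols empty. This does not change the partial homomorphisms, and hence does not change any separation length.
\end{proof}

\subsection{Length and complexity}
\begin{thm}[effective morphism power theorem]\label{thm:length}
For all fixed $K\geq k\geq2$,
\[L_{k,K}(n)=2^{\Theta(n^{k-1})}.\]
In particular, the least $\ell$ such that
\[\As\Rrightarrow^{\RL^k}\Bs\quad\Leftrightarrow\quad\PR_{k,\ell}\As\to\Bs\]
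for all structures with at most $n$ elements is $2^{\Theta(n^{k-1})}$. The lower bound holds with the fixed structure $\As=\As_{k,K}$, and it holds over graphs if $k\geq4$.
\end{thm}
\begin{proof}
The upper bound is Proposition \ref{prop:upper}. For the lower bound, let $M$ be a deterministic machine that counts through all binary contents of its tape and then accepts. Apply Proposition \ref{prop:reduction} to the empty input with parameter $\lfloor\varepsilon n\rfloor$, where $\varepsilon>0$ is a sufficiently small constant. For large $n$ both structures have at most $n$ elements, and the run has $2^{\Omega(n^{k-1})}$ steps. The second statement is the case $K=k$.
\end{proof}

\begin{thm}\label{thm:complexity}
Fix $K\geq k\geq2$.
\begin{enumerate}
\item Deciding $\PR_k\As\to\Bs$ is $\PSPACE$-complete under logarithmic-space reductions. So is deciding whether $\As$ and $\Bs$ satisfy the same sentences of $\RL^k$.
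\item Given $\Bs$, it is $\PSPACE$-hard to distinguish $\PR_K\As_{k,K}\to\Bs$ from $\PR_k\As_{k,K}\not\to\Bs$.
\item On structures with at most $n$ elements, $\PR_k\As\to\Bs$ is decidable in nondeterministic space $O(n^{k-1})$. The two cases in (2) cannot be distinguished in nondeterministic space $o(n^{k-1})$.
\end{enumerate}
All three statements hold over graphs if $k\geq4$.
\end{thm}
\begin{proof}
The upper bounds follow from Proposition \ref{prop:upper} and Savitch's theorem. Let $\Lambda$ be a language in $\NSPACE(m^{k-1})$, where $m$ is the input length. By closure under complement and tape compression, some machine accepts the complement of $\Lambda$ on $(m+2)^{k-1}-1$ cells. Proposition \ref{prop:reduction} gives a logarithmic-space map $x\mapsto\Bs_x$ with $|B_x|=O(|x|)$ such that
\[x\in\Lambda\ \Rightarrow\ \PR_K\As_{k,K}\to\Bs_x,\qquad x\notin\Lambda\ \Rightarrow\ \PR_k\As_{k,K}\not\to\Bs_x.\]
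Taking for $\Lambda$ the true quantified Boolean formulas proves (2), and hence hardness in (1). Since $\Bs_x\to\As_{k,K}$, preservation and equivalence coincide on these pairs. By the space hierarchy theorem \cite{Gef03}, some $\Lambda\in\NSPACE(m^{k-1})$ is not accepted in nondeterministic space $o(m^{k-1})$. This choice proves (3).
\end{proof}

The hypotheses on $k$ and $\sigma$ are needed. If $k=1$ or all symbols are unary, then $\PR_k\As\to\Bs$ iff every one-element induced substructure of $\As$ maps to $\Bs$.

\subsection{Graphs and three pebbles}
The hypothesis $k\geq4$ for graphs is needed as well. Let $\og(\As)$ be the length of a shortest odd cycle of $\As$, or $\infty$ if there is none. Graphs that map to their shortest odd cycle were studied more generally by Gerards \cite{Ger88}; we prove the case we need directly.

\begin{prop}
For graphs $\As$ and $\Bs$, we have $\PR_2\As\to\Bs$ iff $\Bs$ has an edge whenever $\As$ has one. We have $\PR_3\As\to\Bs$ iff in addition $\og(\Bs)\leq\og(\As)$. Hence for $k\leq3$ the relation is decidable in polynomial time, and finite separation lengths are at most $|A|$.
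\end{prop}
\begin{proof}
We use Proposition \ref{prop:graded}(4), where $\Cs$ may be taken to be a graph. An edge and a shortest odd cycle of $\As$ show necessity. For sufficiency, bipartite $\Cs$ are handled by the first condition, and this covers pathwidth $<2$. It remains to show that if $\Cs$ has pathwidth $<3$ and $\og(\Cs)\geq g$ for an odd $g\geq3$, then $\Cs$ maps to the cycle $\mathbb{Z}_g$.

After adding isolated vertices, we may assume that all bags have three vertices and that consecutive bags share two. So $\Cs$ is built from two non-adjacent \emph{active} vertices $u,v$ by the following steps:
\begin{enumerate}
\item add the edge $uv$;
\item add an inactive vertex whose neighbours are among $u,v$;
\item let a new vertex take over the role of $u$ or $v$, and possibly join it to the vertex it replaces.
\end{enumerate}
Let $S=-S$ be the set of differences $h(u)-h(v)$ over homomorphisms $h$ from the current graph to $\mathbb{Z}_g$. We maintain that either $S=\mathbb{Z}_g$, or there is a walk of some length $m\geq1$ from $u$ to $v$ such that $S$ contains every $j\in[m]$ with $j\equiv m\pmod2$.

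Step (3) without an edge gives $S=\mathbb{Z}_g$. With an edge it replaces $S$ by $S\pm1$, and we replace $m$ by $m+1$. Step (2) with at most one neighbour changes nothing. The remaining steps add a path of length $e\in\{1,2\}$ from $u$ to $v$. It suffices to show $e\in S$, as we can then continue with $m=e$. This is clear if $S=\mathbb{Z}_g$. If $e\equiv m\pmod2$, then $e\leq m$. Otherwise there is an odd closed walk of length $m+e\geq g$, so $g-e\in S$ and again $e\in S$. Thus $S$ is never empty.
\end{proof}

\section{Trading Pebbles for Length}\label{sec:tradeoff}
The structure $\As_{k,K}$ is exponential in $K$, so Proposition \ref{prop:reduction} gives nothing beyond $K=O(\log n)$. We now show that no other construction can do better.

Fix $k\geq2$, an integer $q\geq1$, and structures $\As,\Bs$ with at most $n\geq2$ elements. A \emph{site} is a subset of $A$ of size $\leq k$. A \emph{token} on a site is a partial homomorphism with that domain. There are at most $(n^2+1)^k\leq\nu$ tokens, where we put
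\[\nu=n^{3k},\qquad Q=n^{1/q},\qquad\zeta=\lceil4Q\ln\nu\rceil,\qquad N=(\nu+1)^{\zeta},\qquad\beta=N(\nu^2+1).\]

\begin{defi}[safe position]
A partial homomorphism $h$ is \emph{$r$-safe} if the following holds. Every play of length $\leq\beta^r$, each of whose sets consists of $\dom(h)$ and at most $2kr$ further elements, has an answer in which all maps extend $h$.
\end{defi}

Calling a union of maps safe includes the assertion that it is a partial homomorphism. An $(r+1)$-safe map is $r$-safe. A restriction of an $r$-safe map $h$ is $r$-safe, as one sees by adding $\dom(h)$ to every set of a play.

\begin{lem}\label{lem:extend}
Let $h$ be $(r+1)$-safe and let $U_0,\dots,U_m$ be sites with $1\leq m\leq N$. There are tokens $z_i$ on $U_i$ such that $h\cup z_{i-1}\cup z_i$ is $r$-safe for all $i\in[m]$.
\end{lem}
\begin{proof}
Put $X_i=\dom(h)\cup U_{i-1}\cup U_i$. At most $\nu^2$ partial homomorphisms extend $h$ to $X_i$. For each one that is not $r$-safe, choose a play witnessing this. Let $P_i$ be the concatenation of $(X_i)$ and these plays. The play $P_1\dots P_m$ has length at most $N(1+\nu^2\beta^r)\leq\beta^{r+1}$, and its sets have at most $2k(r+1)$ elements outside $\dom(h)$. So it has an answer extending $h$. Throughout $P_i$ this answer restricts to a single map on $X_i$. That map is $r$-safe, as otherwise its own witness would have been answered. The maps for $P_i$ and $P_{i+1}$ agree on $U_i$, and their restrictions are the required tokens.
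\end{proof}

Call a pair of tokens $(x,y)$ \emph{$\mu$-linked} if every $k$-play $(\dom(x),U_1,\dots,U_m,\dom(y))$ with at most $\mu$ distinct sites among $U_1,\dots,U_m$ has an answer that starts with $x$ and ends with $y$. There is no bound on $m\geq0$. The next lemma shows that doubling $\mu$ costs only $O(kq)$ levels of safety.

\begin{lem}\label{lem:double}
Let $j\geq1$ and let $x,y$ be tokens. If $x\cup y$ is $25kqj$-safe, then $(x,y)$ is $2^j$-linked.
\end{lem}
\begin{proof}
\emph{Base Case:} By Lemma \ref{lem:extend}, $x\cup y$ extends to a partial homomorphism covering any two sites. Its restrictions answer the play.

\emph{Inductive Step:} Put $\mu=2^j$ and $\rho=25kqj$. For tokens, write $z\sim z'$ if $z\cup z'$ is $\rho$-safe. Such pairs are $\mu$-linked by the induction hypothesis. Suppose that $x\cup y$ is $(\rho+25kq)$-safe. Consider a play from $\dom(x)$ to $\dom(y)$, and let $Y$ be its set of interior sites. We may assume $\mu<|Y|\leq2\mu$.

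\smallskip
\emph{A stable position.} For a $(\rho+1)$-safe map $g$ and a site $U$, let $T_U(g)$ be the set of tokens $z$ on $U$ such that $g\cup z$ is $\rho$-safe. This set is non-empty by Lemma \ref{lem:extend}, and it can only shrink when $g$ is extended. Put
\[\Phi(g)=\sum_{U\in Y}\log_Q|T_U(g)|,\qquad\text{so that}\quad0\leq\Phi(g)\leq6kq\mu.\]
Start with $x\cup y$ at safety level $\rho+25kq$. As long as possible, pass to an extension that is safe at the next lower level and decreases $\Phi$ by more than $\mu/4$. After $24kq$ steps the map would still be $(\rho+1)$-safe and $\Phi$ would be negative, so the process stops earlier. We obtain $r\geq\rho+1$ and an $(r+1)$-safe map $h\supseteq x\cup y$ such that $\Phi(g)\geq\Phi(h)-\mu/4$ for every $r$-safe $g\supseteq h$. For each such $g$ it follows that
\begin{equation}\label{eq:stable}
|T_U(g)|\geq|T_U(h)|/Q\quad\text{for all but at most $\mu/4$ sites $U\in Y$.}
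\end{equation}

\smallskip
\emph{Nets.} Call a pair of tokens $(z,z')$ \emph{admissible} if $h\cup z\cup z'$ is $r$-safe. A \emph{net} is a set of at most $\zeta$ tokens that contains, for every admissible pair, some $w$ with $z\sim w\sim z'$.

Every $X\subseteq Y$ with $|X|\geq\mu/2$ carries a net, that is, there is a net consisting of tokens on sites in $X$. To see this, draw $U\in X$ uniformly and then $w\in T_U(h)$ uniformly. For a given admissible pair, \eqref{eq:stable} shows that $w\in T_U(h\cup z\cup z')$ with probability at least $1/(2Q)$. In that event $z\sim w\sim z'$. The probability that $\zeta$ independent draws fail for some pair is at most $\nu^2(1-1/(2Q))^{\zeta}<1$.

\smallskip
\emph{Claim:} Let $V_0,Z_1,V_1,\dots,Z_m,V_m$ with $m\geq1$ be an alternating sequence of sites and nets, where $V_0=\dom(x)$ and $V_m=\dom(y)$. Then there are tokens $z_i$ on $V_i$ and $w_i\in Z_i$ with
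\[x=z_0\sim w_1\sim z_1\sim\dots\sim w_m\sim z_m=y.\]

Take a shortest counterexample. Let $\Lambda_i\subseteq Z_i$ be the set of tokens that can serve as $w_i$ in an initial part of such a chain. If $\Lambda_i=\Lambda_{i'}$ with $i<i'$, then deleting $V_i,Z_{i+1},\dots,V_{i'-1},Z_{i'}$ gives a shorter counterexample. Hence the $\Lambda_i$ are distinct sets of at most $\zeta$ tokens, and $m\leq N$. Lemma \ref{lem:extend} now gives tokens $z_i$ on $V_i$ whose consecutive pairs are admissible. They are compatible with $h$, so $z_0=x$ and $z_m=y$. The nets supply the $w_i$. This contradiction proves the claim.

\smallskip
\emph{The answer.} Mark positions of the play, including its two ends, so that each stretch strictly between consecutive marks has at least $\mu/2$ and at most $\mu$ distinct sites. This can be done greedily. While the remaining stretch has more than $\mu$ distinct sites, mark the position following its shortest prefix with $\mu/2$ distinct sites. At least $\mu/2$ distinct sites occur in what is left.

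Apply the claim to the marked sites and to a net carried by each stretch. Put the $z_i$ at the marks, and put each $w_i$ at an occurrence of its domain in its stretch. Consecutive chosen tokens are $\mu$-linked and have at most $\mu$ distinct sites between them. Filling in these gaps gives an answer from $x$ to $y$.
\end{proof}

\begin{thm}\label{thm:tradeoff}
Let $|A|,|B|\leq n$ and $\PR_k\As\not\to\Bs$. For every integer $q\geq1$ and every $K\geq50k^3q\lceil\log(|A|+1)\rceil$,
\[\ell_K(\As,\Bs)\leq2^{O(q\,n^{1/q}\log^3n)},\]
where the implied constant depends only on $k$.
\end{thm}
\begin{proof}
Put $j=k\lceil\log(|A|+1)\rceil$ and $r=25kqj$. There are at most $2^j$ sites. If the empty map were $r$-safe, Lemma \ref{lem:double} would give an answer to every $k$-play. Hence there is a winning $2kr$-play of length $\leq\beta^r$, and so of cost $\leq2kr\beta^r$. Finally, $2kr\leq K$, $r=O(q\log n)$ and $\log\beta=O(n^{1/q}\log^2n)$.
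\end{proof}

With $q=2$ the bound is $2^{o(n)}$. Hence, for fixed $k$, any structure $\As$ that witnesses the lower bound of Theorem \ref{thm:length} has $2^{\Omega(K)}$ elements. Combining the theorem with Proposition \ref{prop:reduction} locates the threshold.

\begin{cor}\label{cor:threshold}
Fix $k\geq2$ and let $K=K(n)\geq k$. There is a constant $c_k$ such that:
\begin{enumerate}
\item If $K=o(\log n)$, then $L_{k,K}(n)=2^{n^{k-1-o(1)}}$.
\item If $K\leq\frac18\log n$, then $L_{k,K}(n)=2^{n^{\Theta(1)}}$.
\item If $K=\omega(\log n)$, then $L_{k,K}(n)\leq2^{n^{o(1)}}$.
\item If $K\geq c_k\log^2n$, then $L_{k,K}(n)\leq2^{O(\log^4n)}$.
\end{enumerate}
The same holds over graphs if $k\geq4$.
\end{cor}
\begin{proof}
For the counting machine, Proposition \ref{prop:reduction} gives $\log L_{k,K}(n)=\Omega\bigl((n/(K64^K))^{k-1}\bigr)$ when $K\leq\frac18\log n$. With Proposition \ref{prop:upper} this proves (1) and (2). For (3) and (4), take the largest $q\leq\lceil\log n\rceil$ that Theorem \ref{thm:tradeoff} permits. In case (3) it tends to infinity, and in case (4) it equals $\lceil\log n\rceil$.
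\end{proof}

\section{Conclusion}\label{sec:conclusion}
We determined how much of the pebble-relation comonad is needed on finite structures, and we proved the conjecture of Montacute and Shah with a tight space bound. The results separate the two sides of the comonad sharply. Its coKleisli isomorphisms are decidable in polynomial time and are refuted by polynomial-size witnesses \cite{MS24,Sep24}. Its coKleisli morphisms are $\PSPACE$-complete and may need witnesses of size $2^{\Theta(n^{k-1})}$.

Three questions remain open:
\begin{itemize}
\item Corollary \ref{cor:threshold} gives the order of the threshold but not its constant. Is $L_{k,K}(n)=2^{n^{\Omega(1)}}$ for $K=c\log n$ and every constant $c$?
\item Quasi-polynomial length is impossible with $\frac18\log n$ pebbles and guaranteed with $O(\log^2n)$ pebbles. Where in between does it begin?
\item Proposition \ref{prop:upper} gives $\log L_{k,k}(n)\leq(1+o(1))n^{k-1}$, while our lower bound has a smaller constant. Is the constant $1$ attained over digraphs?
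\end{itemize}

\end{document}
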